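# Mean-payoff Bidding Games on Markov Decision Processes: Undecidable, yet Approximable in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bidding game, two players with budgets move a token on a graph, and an auction decides who makes each move. We study these games on Markov decision processes, where some moves are made by chance. The threshold budget then becomes a curve that relates the budget to the expected payoff. Only reachability objectives had been considered in this model. The known approximation algorithm takes time exponential in the number of vertices, and decidability of the exact problem was open. We show that threshold curves exist for mean-payoff objectives, which include reachability. We approximate them within $\varepsilon$, together with strategies for both players, in time polynomial in the size of the game and $1/\varepsilon$. The algorithm is a reduction to simple stochastic games, for which a polynomial-time algorithm has recently appeared. Finally, we show that the exact problem is undecidable, already for reachability.

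## 1 Introduction

In a *bidding game* [LLPSU99], two players move a token along a graph and compete for every move. Both submit a bid, and the higher bidder pays the other player and chooses the next vertex. Applications include the scheduling of independently designed controllers [AMS24] and the repeated allocation of resources.

In these applications the outcome of a move is often uncertain, and performance is measured in the long run. We therefore study bidding games on *Markov decision processes* (MDPs), which have both bidding vertices and random vertices. The players, Max and Min, compete over the expected *mean payoff*.

### Previous results

**Bidding on graphs.** Without random vertices, a reachability game has a *threshold budget* at each vertex. It is the average of the largest and the smallest threshold among the neighbors [LLPSU99]. In a strongly connected mean-payoff game, the optimal payoff does not depend on the budgets [AHC19]. Both results reduce bidding games to finite stochastic games. Such a reduction persists when vertices owned by a single player are added [AH+26].

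**Discrete bidding.** When bids must be integers [DP10], finding thresholds was placed in NP and coNP by Avni and Sadhukhan, first for parity objectives [AS25a] and then for mean-payoff and energy objectives [AS25b]. The latter paper names stochastic transitions as an unexplored extension of mean-payoff bidding games. It suggests discrete bidding as a way around the technical difficulties of continuous bids.

**Bidding on MDPs.** Avni, Kurečka, Mallik, Novotný and Sadhukhan [AK+25] introduced the model for reachability objectives. They showed that the threshold is a curve of pairs (budget, probability). They decide the winner from a pair at distance $\varepsilon$ from this curve in time
$$O\big(|V|^2\,\varepsilon^{-1}\log^3(1/\varepsilon)\;\delta_{\min}^{-4|V|}\big),$$
where $\delta_{\min}$ is the least transition probability. They leave open the exact problem, as well as the construction of strategies for the safety player in general MDPs.

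### Our results

On a graph, the optimal payoff is a step function of the budget. A single coin changes this.

**Example 1.** Let $\top$ and $\bot$ be sinks with payoffs $1$ and $0$. At a random vertex $\iota$, a fair coin chooses between two bidding vertices. The first has neighbors $\{\iota,\top\}$ and the second has neighbors $\{\iota,\bot\}$. Let the budgets sum to $1$, and let $B$ be Max's share.

At the first bidding vertex with $B<\frac12$, Max bids everything. He either reaches $\top$ or returns to $\iota$ with at least $2B$. At the second with $B>\frac12$, he matches Min's whole budget and returns with $2B-1$. Theorem 8 will show that the value at $\iota$ is exactly $B$.

We prove three results.

1. **Threshold curves exist** for mean-payoff objectives, and they are the unique curves with an average property (Theorem 8).
2. **They have a fully polynomial approximation scheme** (Theorem 10). It also produces positional strategies for both players. For reachability, it extends to sufficiently fine discrete bidding (Corollary 11).
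3. **The exact problem is undecidable** (Theorem 13), even for reachability with budget $\frac18$ and probability $\frac18$. This answers the question of [AK+25].

**Comparison with previous works.** The algorithm of [AK+25] is an approximate value iteration. A play may last exponentially long, so an error in every step is affordable only on an exponentially fine grid.

We use a grid of polynomial size and round to it at random. The error in a step is then proportional to the size of the bid, or of the change in expected payoff. The main new ingredient is a convex potential with a kink along a smoothed copy of every threshold curve. It gains in proportion to the same quantity, so it pays for the errors however long the play lasts.

We borrow smoothing by sup-convolution, and the analysis of monotone schemes, from the theory of Hamilton–Jacobi equations [CL84, LL86]. Lemma 3 adapts the potentials of [AHC19] and the budget-proportional bids of [AJZ21]. Storing two counters in one real number and checking it on a side branch is familiar from weighted timed games [BBM06].

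## 2 Preliminaries

**Bidding games on MDPs.** A game $\mathcal G$ is played on a finite directed graph in which every vertex $v$ has a nonempty set $N(v)$ of neighbors. Each vertex is either a *bidding* vertex or a *random* vertex. A random vertex has a rational distribution $P(v,\cdot)$ with support $N(v)$. Each vertex has a rational weight $w(v)\in[0,1]$. Other weight ranges, and weights on edges, are handled by rescaling and by subdividing edges. Numbers are written in binary.

In a configuration $\langle v,B\rangle$, Max has budget $B\in[0,1]$ and Min has $1-B$.

- At a bidding vertex, the players simultaneously bid at most their budgets. The higher bidder pays the bid to the opponent and chooses a neighbor. Ties are broken by a fixed rule, which is arbitrary unless we say otherwise.
- At a random vertex, the token moves according to $P$ and the budgets do not change.

A strategy maps each history to a bid and a neighbor. It is *positional* if it depends only on the current configuration.

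**Objectives.** The payoff of a path $v_0v_1\dots$ is $\liminf_{t}\frac1t\sum_{i<t}w(v_i)$. Let $\underline{\mathrm{val}}(v,B)$ be the supremum of the expected payoffs that Max can guarantee from $\langle v,B\rangle$. Let $\overline{\mathrm{val}}(v,B)$ be the corresponding infimum for Min. Clearly $\underline{\mathrm{val}}\le\overline{\mathrm{val}}$. In a *reachability game*, the target is a sink of weight $1$ and all other weights are $0$.

**Stochastic games.** A *simple stochastic game* (SSG) is a finite turn-based reachability game with random vertices [Con92].

**Fact 2.**

1. Turn-based stochastic games with discounted rewards, with all data rational and in binary, can be solved exactly in polynomial time with an oracle for SSGs [ZP96, AM09].
2. An approximate fixed point of a max-norm contraction of a cube can be found in polynomial time and with polynomially many evaluations, with the accuracy and the contraction factor given in binary [Fea26, Theorem 4.1]. Hence, by the usual reduction to stopping games [Con92], SSGs can be solved in polynomial time.

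The second item is from a recent preprint, and we use it only to implement the oracle. Using [OAI26] or [SF26] instead gives quasi-polynomial time.

## 3 From Mean Payoffs to Terminal Payoffs

Inside a bottom strongly connected component (BSCC), the budgets do not matter. The proof is in Appendix A.

**Lemma 3.** *Every BSCC $S$ has a number $\lambda_S\in[0,1]$ with the following property. For each $\eta>0$ there are positional strategies by which, from every vertex of $S$:*

- *Max, with any positive budget, ensures almost surely that the lower limit of the average weight is at least $\lambda_S-\eta$;*
- *Min, with any positive budget, ensures almost surely that its upper limit is at most $\lambda_S+\eta$.*

*These strategies and an $\eta$-approximation of $\lambda_S$ are computable in polynomial time with an SSG oracle.*

We obtain a *terminal game* $\mathcal T$ from $\mathcal G$ in two steps. First, each vertex $v$ of a BSCC $S$ becomes a terminal with a payoff $r(v)\in[0,1]$, which is $\lambda_S$ or an approximation of it.

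Second, we replace each distribution by a gadget of fair coins. The gadget draws an integer bit by bit, compares it with the partial sums of the numerators, and restarts if the integer is too large. It has polynomial size and exits almost surely, with the right distribution.

Let $n$ be the number of vertices of $\mathcal T$. Every vertex $v$ has a path to a terminal, and we write $\mathrm{dist}(v)<n$ for the length of a shortest one.

We say that Max *secures* $p$ in $\mathcal T$ if he guarantees expected terminal payoff at least $p$. Here a play counts as $0$ if it never terminates, or if it terminates with his budget at $0$. For Min the definition is dual, and such plays count as $1$.

A positional strategy in $\mathcal T$ can be followed in $\mathcal G$ until a BSCC is entered, at which point Lemma 3 takes over. Thus:

> **(T)** If a player secures $p$ in $\mathcal T$ with a positional strategy, then that player guarantees $p$ in $\mathcal G$ up to an error of $\eta+\max|r(v)-\lambda_S|$.

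## 4 On Threshold Curves

**Coordinates.** We describe a pair $(B,p)$ of a budget and a payoff by
$$s=\tfrac12(B+p),\qquad h=\tfrac12(p-B).$$
For $f:\mathbb R\to\mathbb R$, let $R(f)=\{(B,p):h\le f(s)\}$. If $f$ is $1$-Lipschitz, then $R(f)$ is closed under increasing $B$ and decreasing $p$.

Let $\mathcal L$ be the complete lattice of $1$-Lipschitz functions that vanish outside $(0,1)$. They satisfy $|f|\le\frac12$. Over $s\in[0,1]$, their graphs are exactly the monotone curves from $(0,0)$ to $(1,1)$ in the $(B,p)$-square. A function $f\in\mathcal L$ is also described by either of
$$\varphi(B)=\max\{p:(B,p)\in R(f)\}\quad(0\le B<1),$$
$$Q(p)=\min\{B:(B,p)\in R(f)\}\quad(0<p\le1).$$
The functions $\varphi$ that arise are all the nondecreasing right-continuous maps $[0,1)\to[0,1]$. We have $\varphi(B)\ge p$ if and only if $Q(p)\le B$. Let $\tau_r\in\mathcal L$ be the curve with $\varphi\equiv r$.

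**Definition 4 (Average property).** A family of curves, one for each vertex of $\mathcal G$, has the *average property* if $\varphi_v\equiv\lambda_S$ on every BSCC $S$, and elsewhere
$$\varphi_v=\sum_uP(v,u)\,\varphi_u\quad\text{at random vertices},$$
$$Q_v=\tfrac12\Big(\min_{u\in N(v)}Q_u+\max_{u\in N(v)}Q_u\Big)\quad\text{at bidding vertices}.$$

So chance averages curves vertically, and bidding averages them horizontally. In $\mathcal T$ the two operations differ only by a sign. Put $\sigma=-1$ if $v$ is a bidding vertex and $\sigma=+1$ if it is a coin. For a family $f=(f_u)$, write $f_v^+=\max_{u\in N(v)}f_u$ and $f_v^-=\min_{u\in N(v)}f_u$, and define
$$A_vf(s,d)=f_v^+(s+\sigma d)-d,\qquad C_vf(s,d)=f_v^-(s-\sigma d)+d .$$
The inequality $h\le\min\{A_vf(s,d),C_vf(s,d)\}$ says that, for some neighbor $u$ and all neighbors $z$,
$$\begin{aligned}
&(B-2d,\,p)\in R(f_u),\quad (B+2d,\,p)\in R(f_z)&&\text{at a bidding vertex},\\
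&(B,\,p+2d)\in R(f_u),\quad (B,\,p-2d)\in R(f_z)&&\text{at a coin}.
\end{aligned}\tag{1}$$

Let all $f_u$ lie in $\mathcal L$. As $d$ grows, $A_vf$ is nonincreasing and $C_vf$ is nondecreasing. Also $A_vf\ge C_vf$ at $d=0$, and $A_vf\le0\le C_vf$ at $d=\frac12$. Hence they agree at some *crossing point* $d\in[0,\frac12]$. We denote the common value by
$$(Ff)_v(s)=\max_{d\ge0}\min\{A_vf(s,d),\,C_vf(s,d)\}.$$
At terminals, put $(Ff)_v=\tau_{r(v)}$.

The function $(Ff)_v$ is $1$-Lipschitz and lies between $f_v^-$ and $f_v^+$, so it belongs to $\mathcal L$. Since $F$ is monotone, it has a fixed point by Tarski's theorem. By (1), when $r=\lambda_S$ the fixed points of $F$ correspond exactly to the families with the average property. Inside a coin gadget, $\varphi$ is the expectation of $\varphi$ at the exit.

**Approximate solutions.** Fix $\theta\in(0,\frac1{16}]$ and set
$$L=\frac{5n}{\theta},\qquad\kappa=\frac{\theta^4}{2L^2},\qquad\zeta=\frac{\kappa\theta}{100},\qquad\gamma=\theta^3\zeta^{\,n}.$$
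Only $\gamma$ is exponentially small.

**Definition 5.** Let $0<\delta\le\theta\zeta$ with $1/\delta$ an even integer, and let $\Gamma=\delta\mathbb Z$. A family $x$ of functions in $\mathcal L$ is an *approximate solution* if:

- each $x_v$ is linear between consecutive points of $\Gamma$;
- $x_v=\tau_{r(v)}$ at terminals;
- for every nonterminal $v$ and $s\in\Gamma$, there is a crossing point $d\in[0,\frac12]$ with
$$|x_v(s)-(Fx)_v(s)|\le\tfrac12\zeta d+\gamma .\tag{2}$$

We also count a fixed point of $F$ as an approximate solution, with $\delta=0$ and $\Gamma=\mathbb R$.

**Duality.** Exchanging the players maps $(B,p)$ to $(1-B,1-p)$. It maps $r$ to $1-r$ and $x_v$ to $\tilde x_v(s)=-x_v(1-s)$. We have $A_v\tilde x(s,d)=-C_vx(1-s,d)$ and $C_v\tilde x(s,d)=-A_vx(1-s,d)$. So Definition 5 is self-dual, and it suffices to construct strategies for Max.

## 5 Constructing Strategies from Approximate Solutions

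An approximate solution may err by about $\zeta d$ in each of exponentially many steps. The key lemma says that lowering it by at most $4\theta$ removes all of these errors and leaves a positive margin.

**Lemma 6.** *Let $x$ be an approximate solution. There are $(1-\theta)$-Lipschitz functions $g_v:\mathbb R\to\mathbb R$ such that:*

- *(a) $g_v\le x_v-\theta/2$ on $\mathbb R$, and $g_v\ge x_v-4\theta$ on $[0,1]$;*
- *(b) for every nonterminal $v$ and $s\in[0,1]$, there is $d\ge0$ with*
$$\min\{A_vg(s,d),\,C_vg(s,d)\}\ge g_v(s)+\gamma .$$

*If $\delta>0$, then $g_v(s)$ can be evaluated to $j$ bits in time polynomial in $j$, $1/\theta$, and the sizes of $x$ and $s$.*

*Proof idea.* The full proof is in Appendix B. We first smooth the curves, so that they are semiconvex and their slopes stay away from the horizontal and the vertical. We then add a small multiple of a convex potential that has a kink along each smoothed curve.

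A move of size $d$ from $v$ crosses the curve of $v$ at an angle, so it gains a multiple of $d$ from the kink. When $d$ is tiny, we instead gain from a bonus for approaching a terminal. A second smoothing shares the gain equally between the two outcomes of the move. ∎

**Lemma 7.** *Let $x$ be an approximate solution. Max has a positional strategy with the following property. If $(B_0,p_0)$ lies on the curve $x_v$ in the unit square and $B_0+4\theta\le B\le1$, then he secures $p_0-4\theta$ from $\langle v,B\rangle$. The dual statement holds for Min.*

*Proof.* Take $g$ from Lemma 6. Define Max's *claim* $p_v(B)$ as the largest $p$ with $(B,p)\in R(g_v)$. It is nondecreasing and $(2/\theta)$-Lipschitz in $B$.

By (a), $(B,p)\in R(g_v)$ implies $(B-\frac\theta2,\,p+\frac\theta2)\in R(x_v)$. Therefore, for $B\le1$:

- every claim is less than $1$;
- a positive claim requires $B>0$;
- the claim at a terminal is at most its payoff.

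By (a) again, the initial claim is at least $p_0-4\theta$.

At a bidding vertex, Max chooses a bid $b\in[0,B]$ and a neighbor $u$ that maximize
$$\min\Big\{p_u(B-b),\ \min_{z\in N(v)}p_z(B+b)\Big\}\tag{3}$$
up to an error of $\gamma/2$. Whoever wins the bidding, the next claim is at least (3).

Suppose that the current claim $p$ is positive. Then $s\in[0,1]$, and (b) says that (1) holds for $g$ at the point $(B-\gamma,\,p+\gamma)$.

At a bidding vertex, this gives $(B-2d-\gamma,\,p+\gamma)\in R(g_u)$, so $B>2d+\gamma$. Hence every bid in $[2d,2d+\gamma]$ is legal and makes (3) at least $p+\gamma$. At a coin, the two next claims are at least $p+\gamma+2d$ and $p+\gamma-2d$. In both cases the claim rises by at least $\gamma/2$ in expectation.

Stop the play when it reaches a terminal or the claim is nonpositive. The positive part of the claim lies in $[0,1]$ and has drift at least $\gamma/2$ until then. So the stopping time has expectation at most $2/\gamma$, and the expected positive part of the final claim is at least the initial claim. A positive final claim is made at a terminal, with a positive budget, and is at most the payoff there. ∎

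**Theorem 8.** *Every mean-payoff bidding game on an MDP has a unique family of curves with the average property. For every vertex $v$ and $B\in(0,1)$,*
$$\lim_{B'\uparrow B}\varphi_v(B')\ \le\ \underline{\mathrm{val}}(v,B)\ \le\ \overline{\mathrm{val}}(v,B)\ \le\ \varphi_v(B).$$
*In particular, the game has a value wherever $\varphi_v$ is continuous.*

*Proof.* Take $r=\lambda_S$. Any fixed point of $F$ is an approximate solution for every $\theta$. By Lemma 7 and (T), for small $\theta$,
$$\underline{\mathrm{val}}(v,B)\ge\varphi_v(B-4\theta)-4\theta,\qquad\overline{\mathrm{val}}(v,B)\le\varphi_v(B+4\theta)+4\theta .$$
Let $\theta\to0$. The inequalities hold for every fixed point. So any two fixed points agree at their common points of continuity, and hence everywhere. ∎

In Example 1, the function $\varphi_\iota(B)=B$ satisfies the average property, so it is the value.

## 6 Approximating Thresholds in Polynomial Time

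**Lemma 9.** *Let $\delta>0$ be as in Definition 5, and let the terminal payoffs be multiples of $2\delta$. With an SSG oracle, an approximate solution can be computed in time polynomial in $n$ and $1/\delta$.*

*Proof.* We restrict the moves to the floating-point numbers
$$D=[0,1]\cap\big\{j2^{-i}:\ 0\le i\le\lceil\log_2(4/\gamma)\rceil,\ \ 0\le j\le\lceil8/\zeta\rceil\big\}.$$
This set has polynomial size. Every $d\in[0,\frac12]$ has some $d'\in D$ with
$$0\le d-d'\le\tfrac14\max\{\gamma,\zeta d\}.\tag{4}$$
Indeed, take the largest allowed $i$ with $d2^i\le\lceil8/\zeta\rceil$, and round $d$ down to a multiple of $2^{-i}$.

Consider the following turn-based game on positions $(v,s)$ with $s\in\Gamma$.

1. Max proposes $d\in D$ and $u\in N(v)$.
2. Min may accept, which gives reward $-d$ and leads to $(u,\,s+\sigma d)$. Otherwise she picks $z\in N(v)$, which gives reward $+d$ and leads to $(z,\,s-\sigma d)$.
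3. Chance rounds the second coordinate to an adjacent grid point, without bias.

The game ends with reward $0$ when $s\notin(0,1)$, and with reward $\tau_{r(v)}(s)$ at a terminal $v$. Each round, including its reward, is discounted by $1-\gamma$. This game has polynomial size, and we solve it by Fact 2.

Let $x$ be its value, interpolated linearly between grid points. The curves $\tau_{r(v)}$ have their corners on the grid, so $x_v=\tau_{r(v)}$ at terminals. At the other positions with $s\in(0,1)$,
$$x_v(s)=(1-\gamma)\max_{d\in D}\min\{A_vx(s,d),\,C_vx(s,d)\}.\tag{5}$$

Suppose that the functions on the right of (5) lie in $\mathcal L$. Then the maximum is $1$-Lipschitz in $s$ and lies between $x_v^-$ and $x_v^+$. Scaling by $1-\gamma$ and interpolating preserve $\mathcal L$. So value iteration from $0$ stays in $\mathcal L$, and its limit $x$ lies in $\mathcal L$ too.

Let $d$ be a crossing point for $(v,s)$. The functions $A_vx$ and $C_vx$ are $2$-Lipschitz in $d$. By (4), the maximum in (5) differs from $(Fx)_v(s)$ by at most $\frac12(\gamma+\zeta d)$. The discount changes it by at most $\gamma/2$. This gives (2). For $s\notin(0,1)$, both $x_v(s)$ and $(Fx)_v(s)$ vanish. ∎

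**Theorem 10.** *Given a mean-payoff bidding game $\mathcal G$ on an MDP and $\varepsilon>0$, one can compute a monotone polygonal curve from $(0,0)$ to $(1,1)$ for each vertex, and a positional strategy for each player, with the following guarantee. For every point $(B,p)$ on the curve of $v$, when the play starts at $v$:*

- *Max's strategy ensures expected payoff at least $p-\varepsilon$ if his budget is at least $B+\varepsilon$;*
- *Min's strategy ensures expected payoff at most $p+\varepsilon$ if Max's budget is at most $B-\varepsilon$.*

*The algorithm runs in time polynomial in $|\mathcal G|$ and $1/\varepsilon$ with an SSG oracle, and hence in polynomial time by Fact 2(2). Each move of the strategies is computable in time polynomial in these parameters and the size of the current budget.*

*Proof.* Assume $\varepsilon\le\frac13$. Put $\theta=\eta=\varepsilon/6$, and take the largest admissible $\delta$. Then $1/\delta=O(n^2\varepsilon^{-8})$.

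By Lemma 3, choose terminal payoffs that are multiples of $2\delta$ and lie within $\theta$ of the numbers $\lambda_S$. Output the curves given by Lemma 9. By Lemma 7 and (T), the loss is at most $4\theta$ in the budget and $6\theta$ in the payoff.

It remains to compute the moves. Claims can be evaluated by binary search using Lemma 6. In (3), the first term is nonincreasing in $b$ and the second is nondecreasing. Both are $(2/\theta)$-Lipschitz, so a binary search for $b$ attains the required accuracy $\gamma/2$. ∎

Under *discrete bidding* with total budget $k$, bids and budgets are multiples of $1/k$ of the total.

**Corollary 11.** *Suppose that the weights are constant on each BSCC, as in reachability games. Then the curves of Theorem 10 are also valid under discrete bidding, for every tie-breaking rule and every $k\ge1/\gamma=(n/\varepsilon)^{O(n)}$.*

*Proof.* The interval $[2d,2d+\gamma]$ in the proof of Lemma 7 contains a multiple of $1/k$. Inside a BSCC, the bids do not affect the payoff. ∎

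## 7 Finding Exact Thresholds is Undecidable

We use the budget to store the counters of a two-counter machine. A bidding vertex changes the budget and keeps the claimed probability, while a random vertex does the opposite. Together they can move a point along the diagonal $p=B$ in either direction.

Write $\mathrm{bid}(U)$ for a bidding vertex with neighbor set $U$, and write random vertices as convex combinations. Let $\mathrm{dbl}(u)=\mathrm{bid}\{u,\top\}$. It has $Q=Q_u/2$, so its function $\varphi$ is $\varphi_u(2B)$ for $B<\frac12$ and is $1$ otherwise. From the vertex $\iota$ of Example 1 we build three reference vertices.

| vertex | $\varphi(B)$ |
|---|---|
| $\ell_m=m\,\iota+(1-m)\bot$ | $mB$ |
| $\mathrm{ramp}=\mathrm{dbl}^3(\iota)$ | $\min\{1,8B\}$ |
| $\mathrm{eq}=\frac18\,\mathrm{dbl}^2(\mathrm{bid}\{\top,\bot\})+\frac78\bot$ | $0$ for $B<\frac18$, and $\frac18$ otherwise |

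Call $v$ *low* if $\varphi_v(B)\le B$ for all $B$. For such a vertex, let
$$Z(v)=\{B\in(0,1):\varphi_v(B)=B\}.$$
Both $\bot$ and $\mathrm{eq}$ are low, with $Z(\bot)=\emptyset$ and $Z(\mathrm{eq})=\{\frac18\}$. If $u$ and $z$ are low, then so is $\mathrm{and}(u,z)=\frac12u+\frac12z$, and its set is $Z(u)\cap Z(z)$.

**Lemma 12.** *For every rational $c\in(0,2]$ there is a gadget $\mathrm{or}_c(U)$ with the following property. If $U$ is a finite nonempty set of low vertices, then the gadget is low and*
$$Z(\mathrm{or}_c(U))=\big\{B\in(0,\tfrac18]:\ cB\in Z(u)\text{ for some }u\in U\big\}.$$

*Proof.* Put $\nu=c/4$ and $m=\nu/(2-\nu)$. Then $\nu/2\le m\le\frac13$ and $\frac12(1+\frac1m)=\frac1\nu$.

For $u\in U$, let $u'=\mathrm{and}(u,\iota)$. Then $B/2\le\varphi_{u'}(B)\le B$ and $Z(u')=Z(u)$. Let $y=\mathrm{bid}(\{u':u\in U\}\cup\{\ell_m\})$. The neighbor $\ell_m$ has the largest $Q$, so
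$$Q_y(p)=\tfrac12\Big(\min_{u\in U}Q_{u'}(p)+\min\{1,p/m\}\Big).$$
Since $Q_{u'}(p)\ge p$, we get $Q_y(p)\ge\min\{p/\nu,\,(1+p)/2\}$. Hence
$$\varphi_y(B)\le\max\{\nu B,\ 2B-1\}.$$
For $0<B\le\frac12$, the number $p=\nu B$ is at most $m$. So $\varphi_y(B)=\nu B$ if and only if $Q_{u'}(p)=p$ for some $u$, that is, if and only if $\nu B\in Z(u)$ for some $u$.

Define $\mathrm{or}_c(U)$ as the random vertex that moves to $\mathrm{dbl}^2(y)$ with probability $\frac1{16}$, to $\mathrm{ramp}$ with probability $\frac18(1-\frac c{16})$, and otherwise to $\bot$.

For $B\le\frac18$, its function is $\frac1{16}\varphi_y(4B)+(1-\frac c{16})B$. This is at most $B$, with equality exactly when $cB\in Z(u)$ for some $u$.

For $B>\frac18$, the function of $\mathrm{dbl}^2(y)$ is at most $\max\{cB,\,8B-1\}\le\frac c8+8(B-\frac18)$. So the function of the gadget is at most $\frac18+\frac12(B-\frac18)$, which is less than $B$. ∎

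**Theorem 13.** *Given a reachability bidding game on an MDP and a vertex $v_0$, it is undecidable whether the value of $\langle v_0,\frac18\rangle$ is at least $\frac18$. This holds under the promise that $\varphi_{v_0}$ is continuous, and for every tie-breaking rule. If ties go to Max, it is also undecidable whether he has a strategy that reaches the target with probability at least $\frac18$.*

The last statement is Problem 1 of [AK+25] for the reachability player, with the tie-breaking rule used there. Their arenas alternate between bidding and random vertices, which is arranged by inserting vertices with one neighbor.

*Proof.* We reduce from the halting problem for two-counter machines started with empty counters [Min67]. Let $\alpha_1=\frac12$ and $\alpha_2=\frac23$. The *code* of the counter values $(n_1,n_2)$ is $\frac18\alpha_1^{n_1}\alpha_2^{n_2}$. This expression is injective even on $\mathbb Z^2$.

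For $i\in\{1,2\}$, define test vertices by
$$\mathrm{pow}_i=\mathrm{or}_1\big\{\mathrm{eq},\ \mathrm{or}_{1/\alpha_i}\{\mathrm{pow}_i\}\big\},$$
$$\mathrm{code}=\mathrm{or}_1\big\{\mathrm{eq},\ \mathrm{or}_{1/\alpha_1}\{\mathrm{code}\},\ \mathrm{or}_{1/\alpha_2}\{\mathrm{code}\}\big\}.$$
Each instruction $q$ gets a vertex $v_q$.

- If $q$ halts, then $v_q=\bot$.
- If $q$ increments counter $i$ and goes to $q'$, then $v_q=\mathrm{or}_{\alpha_i}\{v_{q'}\}$.
- If $q$ goes to $q'$ when counter $i$ is zero, and otherwise decrements it and goes to $q''$, then
$$v_q=\mathrm{or}_1\Big\{\mathrm{and}(\mathrm{pow}_{3-i},v_{q'}),\ \ \mathrm{or}_{1/\alpha_i}\{\mathrm{and}(\mathrm{code},v_{q''})\}\Big\}.$$

**Solving the network.** The definitions are cyclic, so we compute the curves by iteration. Assign the function $\varphi(B)=B$ to the output of every gate, and apply all gates repeatedly. The gates are monotone and preserve lowness, so the functions decrease.

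Their pointwise limits are nondecreasing and right-continuous, and the corresponding functions $Q$ converge too. The limits therefore satisfy the average property. The only BSCCs are $\top$ and $\bot$, so by Theorem 8 these limits are the threshold curves.

It follows that every gate output is low, and that its set $Z$ is the intersection of the sets of the iterates. Thus the sets $Z$ form the greatest solution of the set equations of the gates.

**The simulation.** Each turn around a cycle of a test vertex multiplies the argument by at least $\frac32$, and all the sets lie in $(0,\frac18]$. So $Z(\mathrm{code})$ is the set of all codes, and $Z(\mathrm{pow}_i)$ is the set of codes in which the other counter is zero.

Consequently, the code of a machine configuration belongs to $Z(v_q)$ if and only if the code of the next configuration belongs to the set of the next instruction. Let $q_0$ be the initial instruction.

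If the machine halts, backward induction from $Z(\bot)=\emptyset$ gives $\frac18\notin Z(v_{q_0})$. If it runs forever, place the codes along its run at the gates through which they pass. Together with the test sets, they form a family that is contained in its image under the equations. This family lies in the greatest solution, so $\frac18\in Z(v_{q_0})$.

Finally, let $v_0=\mathrm{bid}\{v_{q_0},\iota\}$. Then $Q_{v_0}(p)=\frac12(Q_{v_{q_0}}(p)+p)$. So $\varphi_{v_0}$ is continuous and low, and $Z(v_0)=Z(v_{q_0})$. By Theorem 8, the value of $\langle v_0,\frac18\rangle$ equals $\frac18$ if the machine runs forever, and is smaller otherwise.

Appendix C shows that Max attains this value when ties go to him. ∎

## 8 Discussion

Bidding games on graphs and turn-based stochastic games are both described by one number per vertex. Their combination needs a curve per vertex, and we have shown that these curves can encode arbitrary computations. The same curves can nevertheless be approximated by a stochastic game of polynomial size.

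Several questions remain. We did not optimize the polynomial in Theorem 10, and we leave open the complexity when $\varepsilon$ is given in binary. Corollary 11 covers neither intermediate total budgets nor general weights, since the strategies of Lemma 3 use arbitrarily small bids. Finally, Lemma 6 uses the invariance of the equations under translation of the budget. This invariance fails when bids are paid to a bank.

## A Proof of Lemma 3

For $\pi:S\to\mathbb R$, let $M\pi(v)$ be the expectation of $\pi$ over the neighbors if $v$ is random, and $\frac12(\max_{N(v)}\pi+\min_{N(v)}\pi)$ if $v$ is a bidding vertex. For $\beta\in(0,1)$, let $\pi\ge0$ be the solution of $\pi=w+\beta M\pi$. It is the discounted value of the stochastic game in which a fair coin replaces each bidding.

Let $\pi^*=\max\pi$, and let $\alpha$ be the least of $\frac12$ and the positive transition probabilities. For $z\in N(v)$,
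$$\alpha\,(\pi^*-\pi(z))\ \le\ \pi^*-M\pi(v)\ \le\ \pi^*-\pi(v)+1 .$$
By strong connectivity, all values of $\pi$ are within $H=|S|\alpha^{-|S|}$ of $\pi^*$. Put $\lambda^+=(1-\beta)\pi^*$ and $\lambda^-=\lambda^+-(1-\beta)H$. Since $w+M\pi-\pi=(1-\beta)M\pi$,
$$\lambda^-\le w+M\pi-\pi\le\lambda^+ .$$

Fix $0<\eta_0\le1/H$, and let $\mathrm{st}(v)=\frac12(\max_{N(v)}\pi-\min_{N(v)}\pi)$. With budget $B$, Max bids $\eta_0B\,\mathrm{st}(v)$ and moves to a neighbor that maximizes $\pi$. Consider
$$X_t=\sum_{i<t}\big(w(v_i)-\lambda^-\big)+\pi(v_t)+\eta_0^{-1}\ln B_t .$$

If Max wins a bidding, the next value of $\pi$ is $M\pi(v)+\mathrm{st}(v)$, and his budget is multiplied by $1-\eta_0\mathrm{st}(v)$. If he loses, the next value is at least $M\pi(v)-\mathrm{st}(v)$, and his budget is multiplied by at least $1+\eta_0\mathrm{st}(v)$. Since $\ln(1+y)\ge y-y^2$ for $|y|\le\frac12$, in both cases $X$ drops by at most $\eta_0H^2$.

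At a random vertex, the increment of $X$ is at least a bounded martingale difference. By the strong law for martingales, $\liminf X_t/t\ge-\eta_0H^2$ almost surely. As $\ln B_t\le0$, the lower limit of the average weight is at least $\lambda^--\eta_0H^2$. Symmetrically, Min keeps the upper limit at most $\lambda^++\eta_0H^2$.

Playing these strategies against each other shows that the intervals $[\lambda^-,\lambda^+]$ for different $\beta$ pairwise intersect. Their lengths tend to $0$ as $\beta\to1$, so they have a unique common point $\lambda_S$. It lies in $[0,1]$ because $\lambda^+$ does.

Choose $\beta$ and $\eta_0$ so that $(1-\beta)H$ and $\eta_0H^2$ are at most $\eta/2$. Both can be taken of polynomial size, and $\pi$ is computed by Fact 2(1). ∎

## B Proof of Lemma 6

We smooth with the kernel
$$\chi(y)=\max_{|\mu|\le1-\theta}\big(\mu y-\tfrac12\theta\mu^2\big).$$
It is convex and differentiable, with $\chi\ge0$, $\chi(0)=0$ and $|\chi'|\le1-\theta$. It also satisfies
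$$\chi(y)\ge(1-\theta)|y|-\tfrac\theta2,\qquad\chi(y+e)\le\chi(y)+\chi'(y)\,e+\frac{e^2}{2\theta}.\tag{6}$$

### Step 1: smoothing

Define
$$f_v(s)=\max_{t\in\Gamma}\big(x_v(t)-\chi(s-t)\big).$$
This function is $(1-\theta)$-Lipschitz, and $f_v(s)+s^2/(2\theta)$ is convex. We have $x_v(t)-x_v(s)\le\min\{|s-t|,1\}$. Using (6) for the upper bound, and a nearest grid point for the lower bound,
$$x_v-\delta\le f_v\le x_v+\tfrac32\theta,\qquad-\tfrac12-\delta\le f_v\le\tfrac12 .\tag{7}$$

We claim that for every nonterminal $v$ and $s\in\mathbb R$ there is $d\in[0,\frac12]$ with
$$\min\{A_vf(s,d),\,C_vf(s,d)\}\ge f_v(s)-\zeta d-\gamma .\tag{8}$$

Let $t$ attain $f_v(s)$, and take the crossing point $d$ from (2) at $(v,t)$. Round $t'=t\pm d$ without bias to an adjacent grid point $t'+\xi$. When $\delta=0$, take $\xi=0$. Since $t\in\Gamma$, we have $\mathbb E\xi^2\le\delta d$. For every vertex $u$, linearity of $x_u$ between grid points and (6) give
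$$f_u(s\pm d)\ \ge\ \mathbb E\big[x_u(t'+\xi)-\chi(s-t-\xi)\big]\ \ge\ x_u(t\pm d)-\chi(s-t)-\frac{\delta d}{2\theta}.$$
As $\delta\le\theta\zeta$, this and (2) imply (8).

### Step 2: the potential

Define
$$\Psi(t,h)=\sum_u\Big(\max\{h,f_u(t)\}+\frac{t^2}{2\theta}\Big),$$
where $u$ ranges over all $n$ vertices. Each summand is a maximum of two convex functions, so it is convex in $(t,h)$. The function $\Psi$ is nondecreasing and $n$-Lipschitz in $h$. On $I\times[-1,1]$, where $I=[-3,4]$, we have $|\Psi|\le2L$.

Let $t\in[-2,3]$, $h=f_v(t)$ and $d\in[0,\frac12]$. Put
$$\Delta_\pm=\Psi(t\pm\sigma d,\ h\pm d)-\Psi(t,h).$$
We claim that
$$|\Delta_\pm|\le Ld,\qquad\Delta_++\Delta_-\ge\theta d .\tag{9}$$
The first bound holds because each summand changes by at most $d+4d/\theta$.

For the second, each summand contributes a nonnegative amount by convexity. Consider the summand $u=v$. By semiconvexity, there is $\mu_0$ with $|\mu_0|\le1-\theta$ such that
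$$f_v(t+y)\ge h+\mu_0y-\frac{y^2}{2\theta}\quad\text{for all }y.$$
So this summand increases by at least $\max\{j,\mu_0y\}+ty/\theta$ when $(t,h)$ is replaced by $(t+y,h+j)$. Adding the two cases $(y,j)=\pm(\sigma d,d)$ gives at least $d-\mu_0\sigma d\ge\theta d$. This proves (9).

### Step 3: the functions $g_v$

Let $\omega_v=\theta^3\zeta^{\mathrm{dist}(v)}$, so that $\gamma\le\zeta\omega_v$. Define
$$Y_v(t)=f_v(t)+\kappa\Psi(t,f_v(t))+\omega_v,\qquad g_v(s)=\max_{t\in I}\big(Y_v(t)-\chi(s-t)\big)-3\theta .$$
The function $g_v$ is $(1-\theta)$-Lipschitz. On $I$ we have $|Y_v-f_v|\le2\kappa L+\theta^3\le\theta/4$. By (6), $f_v(t)-\chi(s-t)\le f_v(s)+\theta/2$. Together with (7), this gives
$$g_v\le x_v+\tfrac32\theta+\tfrac12\theta+\tfrac14\theta-3\theta\le x_v-\tfrac12\theta .$$
Choosing $t=s$ gives $g_v\ge x_v-4\theta$ on $[0,1]$. This proves (a).

If $\delta>0$, only grid points in a bounded interval affect $f_u$ on $I$. Thus $Y_v(t)-\chi(s-t)$ is piecewise quadratic in $t$. It has polynomially many pieces, whose endpoints are roots of rational polynomials of degree at most two. So $g_v(s)$ can be evaluated as stated.

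### Step 4: sharing a gain between the two outcomes

Fix a nonterminal $v$ and $s\in[0,1]$, and let $t$ attain $g_v(s)$. The oscillation of $Y_v$ on $I$ is at most $1+\delta+\theta/2$. By (6), this forces $|s-t|\le2$, so $t\in[-2,3]$.

Suppose that $d_0\in[0,\frac12]$ and $a_+,a_-\in\mathbb R$ satisfy
$$\begin{aligned}
\max_{u\in N(v)}Y_u(t+\sigma d_0)&\ge Y_v(t)+d_0+a_+,\\
\min_{z\in N(v)}Y_z(t-\sigma d_0)&\ge Y_v(t)-d_0+a_- .
\end{aligned}\tag{10}$$
Let $\mu=\chi'(s-t)$. Use the points $t\pm\sigma d_0\in I$ in the maxima that define $g$ at the neighbors. By (6), for every $e$,
$$A_vg(s,d_0+e)\ge g_v(s)+a_+-(1+\mu\sigma)e-\frac{e^2}{2\theta},$$
$$C_vg(s,d_0+e)\ge g_v(s)+a_-+(1+\mu\sigma)e-\frac{e^2}{2\theta}.$$
We have $1+\mu\sigma\ge\theta$. Choose $e=(a_+-a_-)/(2(1+\mu\sigma))$, so that $|e|\le|a_+-a_-|/(2\theta)$. Then both quantities exceed $g_v(s)$ by at least
$$\frac{a_++a_-}{2}-\frac{(a_+-a_-)^2}{8\theta^3}.\tag{11}$$
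It remains to choose $d_0,a_+,a_-$ so that $d_0+e\ge0$ and (11) is at least $\gamma$.

### Step 5: the two cases

Put $h=f_v(t)$. Take $d$ from (8) at $(v,t)$, and let $\rho=\zeta d+\gamma$. Then
$$f_u(t+\sigma d)\ge h+d-\rho\ \text{ for some }u\in N(v),$$
$$f_z(t-\sigma d)\ge h-d-\rho\ \text{ for all }z\in N(v).$$
The map $h\mapsto h+\kappa\Psi(t',h)$ is increasing and $2$-Lipschitz for every $t'$, because $\kappa n\le1$.

*Case I: $\omega_v\le25\zeta d$.* Then $\gamma\le\zeta\omega_v\le\zeta d$, so $\rho\le2\zeta d$. The inequalities (10) hold with
$$d_0=d,\qquad a_\pm=\kappa\Delta_\pm-\omega_v-2\rho .$$
By (9) and $\kappa\theta=100\zeta$,
$$\frac{a_++a_-}2\ge50\zeta d-25\zeta d-4\zeta d=21\zeta d .$$
Also $|a_+-a_-|\le2\kappa Ld$. Since $\kappa L^2=\theta^4/2$ and $d\le\frac12$,
$$\frac{(a_+-a_-)^2}{8\theta^3}\le\frac{\kappa\theta d^2}{4}\le12.5\,\zeta d .$$
So (11) is at least $\zeta d\ge\gamma$. Moreover $|e|\le\kappa Ld/\theta\le d$, so $d_0+e\ge0$.

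*Case II: $\omega_v>25\zeta d$.* Put $b=\omega_v/(4\zeta)$. Every neighbor $z$ has $f_z(t)\ge h-2d-\rho$. Hence
$$Y_z(t)\ge Y_v(t)-(4d+2\rho+\omega_v)+\omega_z .$$
By the case assumption,
$$4d+2\rho+\omega_v\le\frac{4\omega_v}{25\zeta}+2\omega_v\le b .$$
Some neighbor $u$ has $\mathrm{dist}(u)=\mathrm{dist}(v)-1$, and then $\omega_u=4b$. In particular $b\le\theta^3/4$. So (10) holds with
$$d_0=0,\qquad a_+=3b,\qquad a_-=-b .$$
Here $e>0$, and (11) equals $b-2b^2/\theta^3\ge b/2\ge\gamma$.

This proves (b). ∎

## C Attaining the Value in Theorem 13

Assume that ties go to Max. He keeps a number $\tilde B<1$ that is at most his budget, starting with $\tilde B=\frac18$. At a vertex $v$ he claims $p=\varphi_v(\tilde B)$. Once the claim is $0$, he plays arbitrarily.

At a random vertex, $\tilde B$ is unchanged, so the expected claim is preserved.

At a bidding vertex, let $Q^{\min}$ and $Q^{\max}$ be the extreme values of $Q_u(p)$ over the neighbors. Their average is at most $\tilde B$. Max bids $\frac12(Q^{\max}-Q^{\min})$.

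- If he wins, he moves to a neighbor that attains $Q^{\min}$. His budget is at least $Q^{\min}$, and $Q^{\min}<1$.
- If he loses, he was strictly outbid. His budget then exceeds $Q^{\max}$, so $Q^{\max}<1$.

In either case, he sets $\tilde B=Q_u(p)$ at the new vertex $u$, and his claim does not decrease. The claims thus form a bounded submartingale.

Apart from the sink loops and the cycles of Example 1, every cycle of the arena passes through the output of an or-gadget. There the token moves to $\bot$ with probability at least $\frac{13}{16}$. So almost surely the play reaches a sink or $\iota$.

At $\iota$, if $\tilde B<\frac12$, one side of the coin makes the claim $0$. If $\tilde B\ge\frac12$, one side leads to $\mathrm{dbl}(\iota)$ with claim $1$. There $Q^{\max}=1$, so Max cannot be outbid, and he moves to $\top$.

Hence almost surely the play reaches $\top$ or the claim becomes $0$. By optional stopping, $\top$ is reached with probability at least $\varphi_{v_0}(\frac18)$. ∎
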